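\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partition regularity for products of shifts]{Partition regularity for products of shifted variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $z=(x+t^{2})(y+(t+1)^{2})$ is partition regular over the positive integers only when $t=0$ or $t=-1$, and we classify a related family of four-term patterns. This answers two questions of Di Nasso, Luperi Baglini, Mennuni, Ragosta, and Vegnuti. The first result comes from a sharper form of Rado's condition, which applies to quadratic equations and to equations between products. We also show that the obstructions disappear over fields: every equation $z=\alpha xy+\beta x+\gamma y+\delta$ with $\alpha\neq 0$ is partition regular over every infinite field containing its coefficients.
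\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

We call an equation \emph{partition regular} over a set $S$ if it has infinitely many monochromatic solutions in every colouring of $S$ with finitely many colours. Likewise, a pattern $\{x,y,f(x,y),g(x,y)\}$ is partition regular over $S$ if each such colouring admits infinitely many pairs $(x,y)$ for which all the listed values lie in one colour class. Unless another set is named, $S$ is the set $\N$ of positive integers.

For a single linear equation, the basic result is due to Rado \cite{rado}.\vspace{2mm}

\noindent\textbf{Rado's theorem.} \emph{Let $a_{1},\ldots,a_{s}$ be non-zero integers. Then $a_{1}x_{1}+\cdots+a_{s}x_{s}=0$ is partition regular precisely when $\sum_{j\in J}a_{j}=0$ for some non-empty $J\subseteq\{1,\ldots,s\}$.}\vspace{2mm}

No comparable criterion is known for equations which mix addition and multiplication, even in three variables. Moreira \cite{moreira} found monochromatic copies of $\{x,x+y,xy\}$, and Goswami \cite{goswami} proved that $z=x(y+1)$ is partition regular, contrary to a prediction of Sahasrabudhe \cite{sahas}. Di Nasso, Luperi Baglini, Mennuni, Ragosta, and Vegnuti \cite{dlmrv} then took up the classification problem for general \emph{products of shifts}, meaning polynomials
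\begin{equation}\label{eqnProd}
f(x,y)=q(ax+n)(by+m)\qquad(q\in\Q_{>0},\; a,b\in\N,\; n,m\in\Z).
\end{equation}
When both shifts are non-zero, they reduced the problem to two families.

\begin{theorem}[{\cite[Theorems B and C]{dlmrv}}]\label{thmDLMRV}
Let $f$ be given by \eqref{eqnProd}, with $nm\neq 0$. If $z=f(x,y)$ is partition regular, then so is $z=(x+qbn)(y+qam)$, and there exists $t\in\Z$ for which one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $qam=t^{2}$ and $qbn=(t+1)^{2}$;
\item $qam=t(t-1)$ and $qbn=t(t+1)$.
\end{enumerate}
\end{theorem}

They asked which members of the first family are partition regular \cite[Question 5.1(1)]{dlmrv}. Our first theorem shows that Goswami's equation is the only one, up to interchanging $x$ and $y$.

\begin{theorem}[Shifts by consecutive squares]\label{thmMain}
Let $t\in\Z$. The equation
\begin{equation}\label{eqnMain}
z=(x+t^{2})(y+(t+1)^{2})
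\end{equation}
is partition regular if and only if $t\in\{0,-1\}$.
\end{theorem}

The same authors reduced the study of patterns with two distinct products of shifts to symmetrised versions of the families (a) and (b). Theorem \ref{thmMain} rules out the first of these for $t\notin\{0,-1\}$. The second is the subject of \cite[Question 5.3(2)]{dlmrv}, which we answer as follows.

\begin{theorem}[Four-term patterns]\label{thmFour}
Let $t\in\Z$. The pattern
\begin{equation}\label{eqnFour}
\{x,\ y,\ (x+t(t-1))(y+t(t+1)),\ (x+t(t+1))(y+t(t-1))\}
\end{equation}
is partition regular if and only if $t=0$.
\end{theorem}

\begin{corollary}[Remaining products of shifts]\label{corClass}
Let $f$ and $g$ be distinct products of shifts, with $f$ given by \eqref{eqnProd}.
\begin{enumerate}[\upshape(i)]
\item If $nm\neq 0$ and $z=f(x,y)$ is partition regular, then alternative {\upshape(b)} of Theorem \ref{thmDLMRV} holds.
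\item If $\{x,y,f(x,y),g(x,y)\}$ is partition regular, then there exists $\lambda\in\Q_{>0}$ such that $f,g\in\{\lambda xy,\ \lambda xy+x,\ \lambda xy+y\}$.
\end{enumerate}
\end{corollary}

This does not finish the classification over $\N$. In particular, we do not decide the three-term equations of type (b), nor the pattern $\{x,y,xy+x,xy+y\}$.

\subsection{A sharper form of Rado's condition}

Rado's colouring by $p$-adic leading digits also applies to non-linear equations. It shows that the linear part of the equation, taken at a suitable constant solution, must have a vanishing sum of coefficients. General conditions of this kind were obtained by Di Nasso and Luperi Baglini \cite{dl}, and by Barrett, Lupini, and Moreira \cite{blm}. The equation \eqref{eqnMain} passes this test, since the coefficients in question are $t+1$, $-t$, and $-1$. We deduce Theorem \ref{thmMain} from the fact that, for two large classes of equations, the sum of \emph{all} the coefficients does not count.

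\begin{theorem}[Proper Rado condition]\label{thmRado}
Let $s\geqslant 3$, and let $F\in\Z[x_{1},\ldots,x_{s}]$ satisfy one of the following conditions:
\begin{enumerate}[\upshape(I)]
\item $F$ has degree at most $2$;
\item $F=\prod_{j=1}^{s}P_{j}(x_{j})-\prod_{j=1}^{s}Q_{j}(x_{j})$, for some $P_{j},Q_{j}\in\Z[x]$.
\end{enumerate}
Suppose that $D(x):=F(x,\ldots,x)$ is not the zero polynomial, and that $F=0$ is partition regular. Then, for every prime $p$, there exist $c\in\Z_{p}$ and a non-empty proper subset $J\subsetneq\{1,\ldots,s\}$ such that
\begin{equation*}
D(c)=0\qquad\text{and}\qquad\sum_{j\in J}\frac{\partial F}{\partial x_{j}}(c,\ldots,c)=0.
\end{equation*}
\end{theorem}

The equation $x+y=2z$ shows that the hypothesis on $D$ is needed. In the proof, we first show that if no proper sum vanishes, then the entries of a monochromatic solution all lie at the same $p$-adic distance from $c$. We may then colour each point using a character whose conductor depends on this distance. Such a character detects the terms of higher degree, which leading digits do not.

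\subsection{Partition regularity over fields}

Sum-product patterns have also been studied over fields. Green and Sanders \cite{gs} found monochromatic copies of $\{x,y,x+y,xy\}$ in large prime fields, and Bowen and Sabok \cite{bs} did so over $\Q$. Alweiss \cite{alweiss} extended the latter result to any number of variables, and Bergelson and Moreira \cite{bm} treated $\{x+y,xy\}$ over all infinite fields.

Our final theorem shows that, over an infinite field, one may shift each variable by an arbitrary amount. No constant solution is required, and neither is any form of Rado's condition on the shifts.

\begin{theorem}[Products of shifts over fields]\label{thmField}
Let $K$ be an infinite field, and let $k\in\N$. Let $a,b,h_{1},\ldots,h_{k}\in K$, and let $c_{1},\ldots,c_{k}$ be non-zero integers. In every finite colouring of $K$, the equation
\begin{equation}\label{eqnField}
z+b=(x+a)(y_{1}+h_{1})^{c_{1}}\cdots(y_{k}+h_{k})^{c_{k}}
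\end{equation}
has infinitely many monochromatic solutions in which $x,y_{1},\ldots,y_{k},z$ are distinct and no factor vanishes.
\end{theorem}

\begin{corollary}[Bilinear equations]\label{corBil}
Let $K$ be an infinite field, and let $\alpha,\beta,\gamma,\delta\in K$ with $\alpha\neq 0$. Then
\begin{equation*}
z=\alpha xy+\beta x+\gamma y+\delta
\end{equation*}
is partition regular over $K$. If $K=\Q$ and $\alpha>0$, then it is partition regular over $\Q_{>0}$.
\end{corollary}

Thus $z=f(x,y)$ is partition regular over $\Q_{>0}$ for every product of shifts $f$, including those excluded over $\N$ by Theorems \ref{thmDLMRV} and \ref{thmMain}. The same is true of $z=xy+1$, which fails over $\N$ for reasons of parity.

\subsection{Structure of the paper}

Notation is fixed in \S\ref{secPrelim}, where we also collect the tools that we need from Ramsey theory and ergodic theory.

In \S\ref{secLocal} we build the $p$-adic colourings which prove Theorem \ref{thmRado}. In \S\ref{secShifts} we prove Theorem \ref{thmMain}, Theorem \ref{thmFour}, and Corollary \ref{corClass}.

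The last two sections concern fields. In \S\ref{secMeans} we use an invariant mean to reduce Theorem \ref{thmField} and Corollary \ref{corBil} to a recurrence statement, Proposition \ref{propRec}. This statement is proved in \S\ref{secRec} by means of the polynomial Hales--Jewett theorem.

\section{Notation and preliminaries}\label{secPrelim}

\subsection{Sets and valuations}

We write $[N]:=\{1,\ldots,N\}$, and $1_{A}$ for the indicator function of $A$. The multiplicative group of a field $K$ is $K^{\times}$. Once a prime $p$ has been fixed, $v$ denotes the $p$-adic valuation. For non-zero $x\in\Z_{p}$ we put $u(x):=xp^{-v(x)}$, and we call the residue of $u(x)$ modulo $p$ the \emph{leading digit} of $x$.

\subsection{Ramsey theory}

We use the following case of the polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{bl}, as formulated by Walters \cite{walters}.

\begin{lemma}[Polynomial Hales--Jewett theorem]\label{lemPHJ}
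Let $\Sigma$ be a finite non-empty set, and let $d,r\in\N$. There exists $N\in\N$ with the following property. However the functions $[N]^{d}\to\Sigma$ are coloured with $r$ colours, there are a non-empty set $I\subseteq[N]$ and a function $w:[N]^{d}\setminus I^{d}\to\Sigma$ such that all the extensions of $w$ which are constant on $I^{d}$ have the same colour.
\end{lemma}

\begin{definition}[Multiplicatively syndetic sets]
Let $K$ be a field. A set $S\subseteq K^{\times}$ is \emph{multiplicatively syndetic} if $K^{\times}=\bigcup_{\phi\in\Phi}\phi^{-1}S$ for some finite set $\Phi\subseteq K^{\times}$.
\end{definition}

It is well known that such sets are additively rich; see \cite{berg}.

\begin{lemma}[Finite sums]\label{lemFS}
Let $K$ be an infinite field, let $S\subseteq K^{\times}$ be multiplicatively syndetic, and let $N\in\N$. There exist $\tau_{1},\ldots,\tau_{N}\in K$ such that $\sum_{i\in I}\tau_{i}\in S$ for every non-empty $I\subseteq[N]$.
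\end{lemma}
\begin{proof}
Since $K$ is infinite, we can choose $x_{1},x_{2},\ldots\in K$ so that $x_{T}:=\sum_{n\in T}x_{n}$ is non-zero for each finite non-empty $T\subseteq\N$. Colour $T$ with some $\phi\in\Phi$ for which $\phi x_{T}\in S$. Hindman's finite unions theorem \cite{hindman} gives disjoint non-empty sets $T_{1},\ldots,T_{N}$ whose non-empty unions all have the same colour $\phi$. Take $\tau_{i}:=\phi x_{T_{i}}$.
\end{proof}

\subsection{Means and compact functions}

A \emph{mean} on a set is a positive linear functional $m$ on its bounded functions such that $m(1)=1$. We abbreviate $m(1_{A})$ to $m(A)$.

Suppose that an abelian group $\Gamma$ acts on a probability space $(X,\mu)$ by measure-preserving maps, and write $U_{g}F(\xi):=F(g\xi)$. A function $F\in L^{2}(\mu)$ is \emph{compact} if $\{U_{g}F:g\in\Gamma\}$ is totally bounded. The compact functions form a closed invariant subspace which contains the constants and is closed under conjugation and absolute values. This subspace is therefore $L^{2}(\cK)$ for a sub-$\sigma$-algebra $\cK$. We need the following standard fact (see \cite[Chapter 2]{kl}), and recall its proof.

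\begin{lemma}[Weak mixing]\label{lemWM}
Let $M$ be a translation-invariant mean on $\Gamma$. If $F,G\in L^{2}(\mu)$ and $\E(G\mid\cK)=0$, then the function $g\mapsto|\langle F,U_{g}G\rangle|^{2}$ has $M$-mean zero.
\end{lemma}
\begin{proof}
Define a positive operator $T$ by letting $\langle TF,F'\rangle$ be the $M$-mean of $\langle F,U_{g}G\rangle\langle U_{g}G,F'\rangle$. Bessel's inequality shows that $T$ has finite trace, so $T$ is a compact operator. As $T$ commutes with each $U_{g}$, its eigenspaces with non-zero eigenvalue are finite-dimensional and invariant, and hence lie in $L^{2}(\cK)$. But $T$ vanishes on $L^{2}(\cK)$, because every $U_{g}G$ is orthogonal to this space. Thus $T=0$.
\end{proof}

\section{Local obstructions}\label{secLocal}

In this section we prove Theorem \ref{thmRado}. Fix a prime $p$ and a polynomial $F$ in $s\geqslant 3$ variables which satisfies (I) or (II) and has $D\neq 0$. By a \emph{solution} we mean a zero of $F$ in $\Z_{p}^{s}$. It is enough to colour a punctured neighbourhood of each zero of $D$.

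\begin{proposition}[Colouring a punctured disc]\label{propDisc}
Let $c\in\Z_{p}$ satisfy $D(c)=0$, and put $a_{j}:=\frac{\partial F}{\partial x_{j}}(c,\ldots,c)$. Suppose that $\sum_{j\in J}a_{j}\neq 0$ whenever $\emptyset\neq J\subsetneq[s]$. Then, for some $L\in\N$, the set $(c+p^{L}\Z_{p})\setminus\{c\}$ has a finite colouring with no monochromatic solutions.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmRado} given Proposition \ref{propDisc}]
Suppose that the conclusion of the theorem fails at $p$. Then every $c\in\Z_{p}$ is the centre of a disc $c+p^{L}\Z_{p}$ which, once $c$ is removed, has a finite colouring with no monochromatic solutions. If $D(c)=0$, this is Proposition \ref{propDisc}. If $D(c)\neq 0$, then the disc contains no solutions at all when $L>v(D(c))$.

Finitely many of these discs cover $\Z_{p}$. Give each of their centres its own colour. Colour any other point by the first disc which contains it, together with its colour in that disc. The only possible monochromatic solutions are then $(c,\ldots,c)$, where $c$ is one of the finitely many centres. Restricting this colouring to $\N$ shows that $F=0$ is not partition regular.
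\end{proof}

We now fix $c$ and $a_{1},\ldots,a_{s}$ as in Proposition \ref{propDisc}. Writing $X_{j}:=x_{j}-c$, we have
\begin{equation}\label{eqnTaylor}
F(x_{1},\ldots,x_{s})=a_{1}X_{1}+\cdots+a_{s}X_{s}+G(X_{1},\ldots,X_{s}),
\end{equation}
where $G$ has coefficients in $\Z_{p}$ and no terms of degree less than $2$.

\subsection{Equalising the valuations}

The first step is Rado's argument.

\begin{lemma}[Rado's colouring]\label{lemRadoCol}
Let $e\in\N$ exceed the valuation of every non-zero sum $\sum_{j\in J}a_{j}$. Let $(x_{1},\ldots,x_{s})$ be a solution with $e\leqslant v(X_{j})<\infty$ for all $j$. Suppose that the $v(X_{j})$ are all congruent modulo $e$, and that the $u(X_{j})$ are all congruent modulo $p^{e}$. Then $v(X_{1})=\cdots=v(X_{s})$ and $a_{1}+\cdots+a_{s}=0$.
\end{lemma}
\begin{proof}
Let $\ell$ be the least of the $v(X_{j})$, and let $J$ be the set of indices which attain it. Both $G(X_{1},\ldots,X_{s})$ and the $X_{j}$ with $j\notin J$ are divisible by $p^{\ell+e}$. Hence \eqref{eqnTaylor} gives
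\begin{equation*}
u(X_{1})\sum_{j\in J}a_{j}\equiv 0\pmod{p^{e}}.
\end{equation*}
The sum vanishes by the choice of $e$, and so $J=[s]$.
\end{proof}

\subsection{Characters of varying conductor}

It remains to exclude solutions which lie on a single sphere
\begin{equation*}
S_{\ell}:=\{x\in\Z_{p}:v(x-c)=\ell\}.
\end{equation*}
The number of colours must not depend on $\ell$, and the next lemma provides this uniformity.

\begin{lemma}[Separating solutions from the diagonal]\label{lemChar}
Suppose that $a_{1}+\cdots+a_{s}=0$. For every sufficiently large $e\in\N$, there exists $L\geqslant e$ such that the following holds. For each $\ell\geqslant L$ there are functions $\psi_{\ell,1},\ldots,\psi_{\ell,s}$ from $S_{\ell}$ to the unit circle with these two properties.
\begin{enumerate}[\upshape(i)]
\item If $(x_{1},\ldots,x_{s})\in S_{\ell}^{s}$ is a solution and the $u(X_{j})$ are all congruent modulo $p^{e}$, then $\prod_{j}\psi_{\ell,j}(x_{j})=1$.
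\item If $x\in S_{\ell}$, then $\prod_{j}\psi_{\ell,j}(x)$ is a $p^{e}$th root of unity other than $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that (I) holds. Then $G$ is a quadratic form and $D(x)=d(x-c)^{2}$, where $d:=G(1,\ldots,1)$. As $D\neq 0$, we have $d\neq 0$. Let $e>v(d)$ and $L:=e$. Choose a character $\chi$ of the additive group $\Z_{p}$ whose kernel is $p^{2\ell+e}\Z_{p}$, and set
\begin{align*}
\psi_{\ell,1}(x)&:=\chi\left(a_{1}(x-c)+d(x-c)^{2}\right);\\
\psi_{\ell,j}(x)&:=\chi\left(a_{j}(x-c)\right)\qquad(2\leqslant j\leqslant s).
\end{align*}
Under the hypotheses of (i), we have $G(X_{1},\ldots,X_{s})\equiv dX_{1}^{2}\pmod{p^{2\ell+e}}$. The product in (i) is therefore $\chi(F(x_{1},\ldots,x_{s}))=1$. The product in (ii) is $\chi(d(x-c)^{2})$. This has the required form, since $2\ell\leqslant v(d(x-c)^{2})<2\ell+e$.

Now assume that (II) holds, so that $\prod_{j}P_{j}(c)=\prod_{j}Q_{j}(c)$. This common value is not zero. Otherwise $P_{i}(c)=Q_{i'}(c)=0$ for some $i$ and $i'$, and then $a_{j}=0$ for each $j\notin\{i,i'\}$. Since $s\geqslant 3$, this contradicts the hypothesis of Proposition \ref{propDisc}. We may therefore define
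\begin{equation*}
R_{j}(x):=\frac{P_{j}(x)Q_{j}(c)}{P_{j}(c)Q_{j}(x)},\qquad R(x):=\prod_{j=1}^{s}R_{j}(x)=1+\frac{D(x)}{Q_{1}(x)\cdots Q_{s}(x)}.
\end{equation*}
Write $D(x)=(x-c)^{n}D_{1}(x)$ with $D_{1}(c)\neq 0$. Choose $L\geqslant e$ so large that, on $c+p^{L}\Z_{p}$, the polynomials $D_{1},Q_{1},\ldots,Q_{s}$ have constant valuation and each $R_{j}$ takes values in $1+p^{2}\Z_{p}$. For $\ell\geqslant L$, the quantity $v(R(x)-1)$ then takes a single finite value $N\geqslant 2$ as $x$ ranges over $S_{\ell}$.

Let $\chi$ be a character of the multiplicative group $1+p^{2}\Z_{p}$ which is trivial on $1+p^{N+1}\Z_{p}$ but not on $1+p^{N}\Z_{p}$. Put $\psi_{\ell,j}:=\chi\circ R_{j}$. Every solution in $S_{\ell}^{s}$ satisfies $\prod_{j}R_{j}(x_{j})=1$, which gives (i). If $x\in S_{\ell}$, then $R(x)$ generates the group $(1+p^{N}\Z_{p})/(1+p^{N+1}\Z_{p})$, which has order $p$. Thus $\chi(R(x))$ is a primitive $p$th root of unity, which gives (ii).
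\end{proof}

To finish, we colour according to the approximate values of these functions. For a fixed character, this is the classical way to obstruct an inhomogeneous linear equation with no constant solution; see \cite{rado,egmrss,straus}.

\begin{proof}[Proof of Proposition \ref{propDisc}]
Let $e$ be sufficiently large, and colour $x$ by the residues of $v(x-c)$ modulo $e$ and of $u(x-c)$ modulo $p^{e}$. If $a_{1}+\cdots+a_{s}\neq 0$, then Lemma \ref{lemRadoCol} shows that this colouring suffices, with $L=e$.

Otherwise, take $L$ and $\psi_{\ell,j}$ from Lemma \ref{lemChar}, and put $\rho:=|\exp(2\pi i/p^{e})-1|$. Partition the unit circle into finitely many arcs of diameter less than $\rho/s$. Refine the colour of each $x\in S_{\ell}$ by recording which arcs contain $\psi_{\ell,1}(x),\ldots,\psi_{\ell,s}(x)$. We do not record $\ell$ itself, so the colouring remains finite.

By Lemma \ref{lemRadoCol}, any monochromatic solution lies in $S_{\ell}^{s}$ for a single $\ell\geqslant L$. Lemma \ref{lemChar} then yields the contradiction
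\begin{equation*}
\rho\leqslant\Bigg|\prod_{j=1}^{s}\psi_{\ell,j}(x_{1})-\prod_{j=1}^{s}\psi_{\ell,j}(x_{j})\Bigg|\leqslant\sum_{j=1}^{s}|\psi_{\ell,j}(x_{1})-\psi_{\ell,j}(x_{j})|<\rho.\qedhere
\end{equation*}
\end{proof}

\section{Products of two shifts}\label{secShifts}

We now turn to the questions of \cite{dlmrv}.

\begin{proof}[Proof of Theorem \ref{thmMain}]
For $t=0$ and $t=-1$, the equation is $z=x(y+1)$ and $z=(x+1)y$ respectively. These are partition regular by Goswami's theorem \cite{goswami}; see also \cite[Theorem A]{dlmrv}.

For general $t$, the polynomial $F:=(x+t^{2})(y+(t+1)^{2})-z$ is quadratic, and
\begin{equation*}
D(x)=(x+t(t+1))^{2}.
\end{equation*}
At the only zero $c=-t(t+1)$, the partial derivatives of $F$ are $t+1$, $-t$, and $-1$. Their sums over non-empty proper subsets are $\pm(t+1)$, $\pm t$, and $\pm 1$. By Theorem \ref{thmRado}, partition regularity forces one of these to vanish.
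\end{proof}

\begin{remark}
For $z=(x+1)(y+4)$, fourteen colours suffice. In the variables $(X,Y,Z):=(x+2,y+2,z+2)$, the equation reads $Z+Y-2X=XY$. Take $p=3$. Colour $X$ by its residue if $3\nmid X$. Otherwise, colour it by its leading digit and by the interval $[j/6,(j+1)/6)$ containing the fractional part of $X/3^{2v(X)+1}$. Residues and leading digits show that $X$, $Y$, and $Z$ share a valuation $\ell\geqslant 1$ in any monochromatic solution. After division by $3^{2\ell+1}$, the left-hand side is at distance less than $1/3$ from $\Z$, while the right-hand side is at distance exactly $1/3$.
\end{remark}

For the pattern \eqref{eqnFour}, comparing the two products removes the need for characters.

\begin{proof}[Proof of Theorem \ref{thmFour}]
If $t=0$, then the pattern is $\{x,y,xy\}$. This is partition regular, by Rado's theorem applied to the exponents of powers of $2$.

Let $t\neq 0$, and fix a prime $p>|t|+1$. Colour each $n\in\N$ by its residue modulo $p$. If $n\equiv c\pmod{p}$ for some $c\in\{-t^{2},1-t^{2}\}$, then $c$ is unique and $n-c>0$. In this case we also record the leading digit of $n-c$ and the parity of $\lfloor\log_{2}v(n-c)\rfloor$.

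Suppose that \eqref{eqnFour} is monochromatic. The common residue $r$ of its terms satisfies $(r+t^{2})^{2}\equiv r+t^{2}\pmod{p}$, so it is congruent to one of the two values of $c$. Subtract this $c$ from the four terms, and call the results $X,Y,Z,W$. These are positive multiples of $p$ with a common leading digit $\sigma$.

If $c=1-t^{2}$, then
\begin{equation*}
Z=XY+(1+t)X+(1-t)Y,\qquad W=XY+(1-t)X+(1+t)Y.
\end{equation*}
When $v(X)=v(Y)$, the leading digit of $Z$ is $2\sigma$. When $v(X)\neq v(Y)$, one of $Z$ and $W$ has leading digit $(1+|t|)\sigma$. Neither of these is congruent to $\sigma$, so we have a contradiction.

If $c=-t^{2}$, then
\begin{equation*}
Z=XY+t(X-Y),\qquad W=XY-t(X-Y).
\end{equation*}
Since $p$ is odd and $Z$ and $W$ have the same leading digit,
\begin{equation*}
\min\{v(Z),v(W)\}=v(Z+W)=v(X)+v(Y).
\end{equation*}
It follows that $v(X-Y)=v(Z-W)\geqslant v(X)+v(Y)$, which forces $v(X)=v(Y)$. One of $Z$ and $W$ thus has valuation $2v(X)$. This is again a contradiction, as $\lfloor\log_{2}(2v(X))\rfloor$ and $\lfloor\log_{2}v(X)\rfloor$ have opposite parities.
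\end{proof}

\begin{proof}[Proof of Corollary \ref{corClass}]
If $nm\neq 0$, then alternative (a) of Theorem \ref{thmDLMRV} requires $t\notin\{0,-1\}$. Part (i) therefore follows from Theorem \ref{thmMain}.

For (ii), we use two further results of \cite{dlmrv}. Theorem D there states that either $\{f,g\}$ is $\{\lambda xy,\lambda xy+x\}$ or $\{\lambda xy,\lambda xy+y\}$ for some $\lambda\in\Q_{>0}$, or else $g(x,y)=f(y,x)$. In the last case, Theorem F there shows that
\begin{equation*}
\{x,\ y,\ (x+qbn)(y+qam),\ (x+qam)(y+qbn)\}
\end{equation*}
is partition regular, and that (a) or (b) of Theorem \ref{thmDLMRV} holds for some $t\in\Z$, whether or not $nm=0$. If (b) holds, then $t=0$ by Theorem \ref{thmFour}, which gives $f=g$. So (a) holds, and $t\in\{0,-1\}$ by Theorem \ref{thmMain}. Hence $\{qam,qbn\}=\{0,1\}$, and $\{f,g\}=\{\lambda xy+x,\lambda xy+y\}$ with $\lambda=qab$.
\end{proof}

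\section{Invariant means}\label{secMeans}

We now begin the proof of Theorem \ref{thmField}. By passing to a subfield which contains the shifts, we may suppose that $K$ is countably infinite.

As in the work of Bergelson and Moreira \cite{bm}, we exploit the amenability of the group of affine maps $x\mapsto qx+h$, where $q\in K^{\times}$ and $h\in K$. This group is soluble, so there is a mean $m$ on $K$ which is invariant under all of these maps. We fix such a mean, and note that finite sets have mean zero. We shall prove the following more precise version of Theorem \ref{thmField}.

\begin{theorem}[Solutions in a large colour class]\label{thmMean}
Let $K=A_{1}\cup\cdots\cup A_{r}$ be a partition. There exists $i\in[r]$ such that $m(A_{i})>0$ and $A_{i}$ contains infinitely many solutions to \eqref{eqnField} with distinct entries and no vanishing factor.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{corBil} given Theorem \ref{thmMean}]
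The equation may be written as
\begin{equation*}
\alpha z+(\beta\gamma-\alpha\delta)=(\alpha x+\gamma)(\alpha y+\beta).
\end{equation*}
On dilating the colouring by $\alpha$, it takes the form $z+b=(x+a)(y+h)$. This proves the first assertion.

Now let $K=\Q$ and $\alpha>0$, so that the dilation preserves $\Q_{>0}$. Take $T>|a|+|b|+|h|$. Keep the given colours on $(T,\infty)$, and use one new colour for $[-T,T]$ and another for $(-\infty,-T)$. The first new class has infinitely many disjoint translates, so it has mean zero. The second contains no solutions, since the two sides of the equation would have opposite signs. The class provided by Theorem \ref{thmMean} is therefore contained in one of the original ones.
\end{proof}

\subsection{Multiplicative Bohr sets}

Let $X$ be the Stone--\v{C}ech compactification of the discrete set $K$, and write $\overline{A}$ for the closure in $X$ of a set $A\subseteq K$. There is a unique regular Borel probability measure $\mu$ on $X$ with $\mu(\overline{A})=m(A)$ for all $A$. The countable set $K\subseteq X$ is $\mu$-null. Each affine map extends to a $\mu$-preserving homeomorphism of $X$, which we denote by $\xi\mapsto q\xi+h$.

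Put $d:=\gcd(c_{1},\ldots,c_{k})\geqslant 1$ and $\Gamma:=\{q^{d}:q\in K^{\times}\}$. The group $\Gamma$ acts on $X$ by dilation. We use the operators $U_{g}$ and the $\sigma$-algebra $\cK$ associated with this action in \S\ref{secPrelim}.

\begin{definition}[Multiplicative Bohr sets]
Given a finite set $\cF\subseteq L^{2}(\cK)$ and $\eps>0$, let
\begin{equation*}
\rB(\cF,\eps):=\{q\in K^{\times}:\lVert U_{q^{d}}F-F\rVert_{2}<\eps\text{ for all }F\in\cF\}.
\end{equation*}
\end{definition}

As the operators $U_{g}$ are unitary, we have
\begin{equation}\label{eqnBohr}
\rB(\cF,\eps)^{-1}=\rB(\cF,\eps),\qquad\rB(\cF,\eps)\cdot\rB(\cF,\eps')\subseteq\rB(\cF,\eps+\eps').
\end{equation}
Moreover, every such set is multiplicatively syndetic. Indeed, by total boundedness there are $q_{1},\ldots,q_{n}\in K^{\times}$ such that each $q\in K^{\times}$ satisfies
\begin{equation*}
\lVert U_{q^{d}}F-U_{q_{j}^{d}}F\rVert_{2}<\eps\qquad(F\in\cF)
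\end{equation*}
for some $j$, and then $q/q_{j}\in\rB(\cF,\eps)$.

\subsection{Reduction to recurrence}

An arbitrary colouring need not give the same colour to any pair $x+a$, $x+b$. The next result says that a $\cK$-measurable colouring must do so, and that the same holds for any finite set of prescribed shifts.

\begin{proposition}[Recurrence for prescribed shifts]\label{propRec}
Let $H\subseteq K$ be finite and non-empty, and let $\cP$ be a finite partition of $X$ into $\cK$-measurable sets. Let $\cF\subseteq L^{2}(\cK)$ be finite, and let $\eps>0$. Then there exists $E\in\cP$ such that
\begin{equation*}
\mu\left(\left\{\xi\in X:\xi+h\in E\cap\overline{\rB(\cF,\eps)}\text{ for all }h\in H\right\}\right)>0.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmMean} given Proposition \ref{propRec}]
Let $F_{i}$ and $G_{i}$ be the indicator functions of $\overline{A_{i}+a}$ and $\overline{A_{i}+b}$. For $g\in\Gamma$, we have
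\begin{equation}\label{eqnCount}
\langle F_{i},U_{g}G_{i}\rangle=m\left(\{x\in A_{i}:g(x+a)-b\in A_{i}\}\right).
\end{equation}
Let $F_{i}':=\E(F_{i}\mid\cK)$ and $G_{i}':=\E(G_{i}\mid\cK)$, taking versions with values in $[0,1]$. Choose $\kappa>0$ so that each of the $r$ numbers $\langle F_{i}',G_{i}'\rangle$ is either zero or at least $2\kappa$. We apply Proposition \ref{propRec} with
\begin{equation*}
H:=\{a,b,h_{1},\ldots,h_{k}\},\qquad\cF:=\{G_{1}',\ldots,G_{r}'\},\qquad\eps:=\frac{\kappa}{|c_{1}|+\cdots+|c_{k}|},
\end{equation*}
and with the partition $\cP$ generated by the $2r$ sets $\{F_{i}'>0\}$ and $\{G_{i}'>0\}$. This gives a cell $E$ and a set $\Omega$ of positive measure such that $\Omega+h\subseteq E\cap\overline{\rB(\cF,\eps)}$ for all $h\in H$. In particular, $\mu(E)>0$. Fix $i$ with $\mu(\Omega\cap\overline{A_{i}})>0$.

The integral of $F_{i}$ over the $\cK$-measurable set $\{F_{i}'=0\}$ vanishes, and similarly for $G_{i}$. Hence almost every $\xi\in\overline{A_{i}}$ satisfies $F_{i}'(\xi+a)>0$ and $G_{i}'(\xi+b)>0$. Taking such a point in $\Omega$, we see that $E$ meets both $\{F_{i}'>0\}$ and $\{G_{i}'>0\}$. Being a cell of $\cP$, it is contained in both. Thus $\langle F_{i}',G_{i}'\rangle$ is positive, and so
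\begin{equation}\label{eqnOverlap}
\langle F_{i}',G_{i}'\rangle\geqslant 2\kappa.
\end{equation}

We choose the variables $y_{j}$ from the set
\begin{equation*}
Y:=\{y\in A_{i}:y+h\in\rB(\cF,\eps)\text{ for all }h\in H\}.
\end{equation*}
Its closure contains $\Omega\cap\overline{A_{i}}$, so $m(A_{i})\geqslant m(Y)>0$. For $\mathbf{y}\in K^{k}$, put
\begin{equation*}
g(\mathbf{y}):=(y_{1}+h_{1})^{c_{1}}\cdots(y_{k}+h_{k})^{c_{k}}\in\Gamma,
\end{equation*}
with the convention that $g(\mathbf{y}):=1$ if some $y_{j}+h_{j}$ vanishes. If $\mathbf{y}\in Y^{k}$, then \eqref{eqnBohr} shows that $g(\mathbf{y})$ is the $d$th power of an element of $\rB(\cF,\kappa)$. Since $U_{g(\mathbf{y})}G_{i}'$ is $\cK$-measurable, we deduce from \eqref{eqnOverlap} that
\begin{equation}\label{eqnStr}
\langle F_{i},U_{g(\mathbf{y})}G_{i}'\rangle=\langle F_{i}',U_{g(\mathbf{y})}G_{i}'\rangle\geqslant\kappa\qquad(\mathbf{y}\in Y^{k}).
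\end{equation}

Let $m^{k}$ be the mean on $K^{k}$ obtained by applying $m$ first in $y_{k}$, then in $y_{k-1}$, and so on. We have $m^{k}(Y^{k})=m(Y)^{k}>0$. As finite sets have mean zero, so does the set of $\mathbf{y}$ which have two equal entries or satisfy $g(\mathbf{y})=1$. For $q\in K^{\times}$, the substitution $y_{j}\mapsto q(y_{j}+h_{j})-h_{j}$ preserves $m^{k}$, and it multiplies $g(\mathbf{y})$ by $q^{c_{j}}$ outside a set of mean zero. These multipliers generate $\Gamma$, so $g$ pushes $m^{k}$ forward to an invariant mean on $\Gamma$. By Lemma \ref{lemWM}, we can therefore find $\mathbf{y}\in Y^{k}$ with distinct entries such that $g(\mathbf{y})\neq 1$ and
\begin{equation*}
|\langle F_{i},U_{g(\mathbf{y})}(G_{i}-G_{i}')\rangle|<\kappa.
\end{equation*}

Together with \eqref{eqnStr}, this shows that \eqref{eqnCount} is positive at $g(\mathbf{y})$. There are thus infinitely many $x\in A_{i}$ for which $z:=g(\mathbf{y})(x+a)-b$ lies in $A_{i}$. Since $g(\mathbf{y})\notin\{0,1\}$, only finitely many of them give $x=-a$ or a repeated entry among $x,y_{1},\ldots,y_{k},z$.
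\end{proof}

\section{Recurrence for prescribed shifts}\label{secRec}

It remains to prove Proposition \ref{propRec}. Ramsey theory supplies many monochromatic configurations $\zeta+tH$, for a dilation factor $t$ that we cannot prescribe. We arrange for every possible $t$ to be an almost period of $\cP$, and then divide by $t$.

Two earlier ideas enter here. Trading a fixed shift for a dilated one is familiar from Tao's work on correlations of multiplicative functions \cite{tao}. Colouring a point by the colours of finitely many dilates, while dividing the shifts by the same factors, follows Bowen and Sabok \cite{bs}.

\begin{proof}[Proof of Proposition \ref{propRec}]
Let $S:=\rB(\cF,\eps/2)$, and choose a finite set $\Phi\subseteq K^{\times}$ with $K^{\times}=\bigcup_{\phi\in\Phi}\phi^{-1}S$. Colour each $\xi\in X$ by recording, for every $\phi\in\Phi$, the cell of $\cP$ containing $\phi\xi$ and whether $\phi\xi\in\overline{S}$. Let $N$ be given by Lemma \ref{lemPHJ} for the exponent $d$, for $(2|\cP|)^{|\Phi|}$ colours, and for the alphabet
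\begin{equation*}
\Sigma:=\{h/\phi:h\in H,\ \phi\in\Phi\}.
\end{equation*}
There are at most $M:=2^{N}|\Sigma|^{N^{d}}$ pairs $(I,w)$ of the kind appearing in that lemma. Put
\begin{equation*}
\rho:=\frac{1}{M|\Phi||\cP|},\qquad\eta:=\min\left\{\frac{\eps}{2d},\ \left(\frac{\rho}{|H|}\right)^{1/2}\right\}.
\end{equation*}
With these parameters fixed, Lemma \ref{lemFS} provides $\tau_{1},\ldots,\tau_{N}\in K$ such that
\begin{equation}\label{eqnTau}
\tau_{I}:=\sum_{i\in I}\tau_{i}\in\rB\left(\cF\cup\{1_{E}:E\in\cP\},\eta\right)\qquad(\emptyset\neq I\subseteq[N]).
\end{equation}

For a function $w$ from a subset of $[N]^{d}$ to $\Sigma$, write
\begin{equation*}
\sigma(w):=\sum w(i_{1},\ldots,i_{d})\,\tau_{i_{1}}\cdots\tau_{i_{d}},
\end{equation*}
where the sum runs over the domain of $w$. Given $\xi\in X\setminus K$, assign to each function $w:[N]^{d}\to\Sigma$ the colour of $\xi+\sigma(w)$. Lemma \ref{lemPHJ} yields a pair $(I,w)$ such that the points
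\begin{equation*}
\xi+\sigma(w)+h'\tau_{I}^{d}\qquad(h'\in\Sigma)
\end{equation*}
all have the same colour. None of these points lies in $K$, so each belongs to $\bigcup_{\phi\in\Phi}\phi^{-1}\overline{S}$. By the definition of the colouring, there are $\phi\in\Phi$ and $E\in\cP$ such that multiplication by $\phi$ sends all of them into $E\cap\overline{S}$. Taking $h'=h/\phi$, we obtain
\begin{equation}\label{eqnConfig}
\phi(\xi+\sigma(w))+h\tau_{I}^{d}\in E\cap\overline{S}\qquad(h\in H).
\end{equation}

There are at most $\rho^{-1}$ quadruples $(I,w,\phi,E)$, and $\mu(X\setminus K)=1$. We can therefore fix one quadruple for which \eqref{eqnConfig} holds on a set of $\xi$ of measure at least $\rho$. Put $t:=\tau_{I}^{d}\neq 0$. The affine map $\xi\mapsto t^{-1}\phi(\xi+\sigma(w))$ preserves $\mu$, so the set
\begin{equation*}
\Omega_{0}:=\{\zeta\in X:t(\zeta+h)\in E\cap\overline{S}\text{ for all }h\in H\}
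\end{equation*}
satisfies $\mu(\Omega_{0})\geqslant\rho$.

Finally, we remove the factor $t$. By \eqref{eqnBohr} and \eqref{eqnTau}, we have $t\in\rB(\cF,\eps/2)$, whence $t^{-1}S\subseteq\rB(\cF,\eps)$. Thus $\zeta+h\in\overline{\rB(\cF,\eps)}$ for all $\zeta\in\Omega_{0}$ and $h\in H$. For each $h\in H$, translation invariance and \eqref{eqnTau} also give
\begin{equation*}
\mu\left(\{\zeta:t(\zeta+h)\in E,\ \zeta+h\notin E\}\right)\leqslant\lVert U_{t}1_{E}-1_{E}\rVert_{2}^{2}<\eta^{2}\leqslant\frac{\rho}{|H|}.
\end{equation*}
Deleting these $|H|$ sets from $\Omega_{0}$ leaves a set of positive measure, on which $\zeta+h\in E\cap\overline{\rB(\cF,\eps)}$ for every $h\in H$.
\end{proof}

\end{document}
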